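\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{introrem}{Remark}

\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
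\newcommand{\sX}{\mathscr X}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Equations of the supersingular locus]{Low weight equations of the supersingular locus and zeros of Siegel modular forms modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We prove that, in every genus $g\geq2$, a Siegel modular form modulo $p$ of weight less than $(p^2-1)/2$ which vanishes on the supersingular locus is divisible by the Hasse invariant. The bound is optimal when $p>g(g+1)/2$. We also bound, independently of the genus and the level, the proportion of supersingular components and of superspecial points on which a form can vanish. This answers two questions of Maeda.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An elliptic modular form modulo $p$ vanishes at all supersingular points exactly when it is divisible by the Hasse invariant $\Ha$, and a nonzero form of weight $w$ vanishes on at most a proportion $w/(p-1)$ of these points. The first fact underlies Serre's comparison of modular and quaternionic eigenforms \cite{Ser96}. The second gives the minimum distance of the codes of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ82}.

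In genus $g$ the supersingular locus $S_g$ has dimension $\lfloor g^2/4\rfloor$ inside a variety of dimension $g(g+1)/2$, so $\Ha$ is only the first of its equations. One would like to know the weight of the next one. Maeda proved, for $p\geq5$, that a form of weight $w$ vanishing on $S_g$ is divisible by $\Ha$ if $w\leq p+1$, and that for $g=2,3$ the same holds for $w<(p^2-1)/2$ \cite{Mae26}. In \cite[\S7]{Mae26} he asks for the corresponding range in higher genus. As he observes, the cycle class of $S_g$, which is studied in \cite{vdGH23}, does not by itself decide the question, because of the codimension.

We show that the range is the same in all genera, and that it comes from a quantitative statement. Let $H_g$ be the divisor of $\Ha$ on the Siegel variety of genus $g$ and level $N\geq3$ over $\overline{\bF}_p$, and let $\omega$ be the Hodge line bundle.

\begin{introthm}[Theorem \ref{thm:main}]
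Let $g\geq2$ and let $p$ be odd. A nonzero section of $\omega^w$ over $H_g$ vanishes identically on at most a proportion $2w/(p^2-1)$ of the irreducible components of $S_g$. In particular, a Siegel modular form of weight $w<(p^2-1)/2$ which vanishes on $S_g$ is divisible by $\Ha$.
\end{introthm}

\begin{introthm}[Theorem \ref{thm:sharp}]
There is a nonzero section of $\omega^{(p^2-1)/2}$ over $H_g$ which vanishes on $S_g$. If $p>g(g+1)/2$, it is the restriction of a Siegel modular form. For such $p$, the least weight of a form vanishing on $S_g$ and not divisible by $\Ha$ is therefore exactly $(p^2-1)/2$.
\end{introthm}

Maeda obtains the range $w\leq p+1$ by restricting to Hecke translates of loci of products and using the density of Hecke orbits in central leaves. We use both tools. They do not suffice by themselves, because a supersingular product has $a$-number at least $2$, while the generic points of $S_g$ have $a$-number $1$. So restriction to products only sees a proper closed subset of $S_g$.

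We restrict instead the \emph{leading term} of a section along the locus of $a$-number $2$. Transversally to this locus $H_g$ is a quadric cone, and the leading term is a binary form. Consider a point $E\times B$, with $E$ a supersingular elliptic curve and $B$ a supersingular abelian variety of $a$-number $1$ and dimension at least $2$. We show that every arc in $S_g$ through this point with generic $a$-number $1$ has the same normal direction, namely the direction in which $E$ alone is deformed (Proposition \ref{prop:direction}). The value of the leading term in that direction is a section of $\omega^w$ over $H_{g-1}$, and it inherits the vanishing on the supersingular locus. This gives an induction on the genus in which the weight is unchanged. To carry proportions through the induction, we average over Hecke translates by means of a random walk.

The same averaging applies to superspecial points. Put
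\[
\delta(p,w)=\left(1-\frac{2w}{p^2-1}\right)\left(1-\frac{w(p-1)}{p^2+1}\right).
\]

\begin{introthm}[Theorem \ref{thm:ssp}]
Let $g\geq2$, let $p$ be odd and let $0\leq w\leq p+1$. A Siegel modular form of weight $w$ which is nonzero at one superspecial point is nonzero on at least a proportion $\delta(p,w)$ of the superspecial points.
\end{introthm}

Maeda showed that evaluating forms of a fixed weight $w\geq g+1$ at superspecial points gives asymptotically good codes \cite[Theorem 1.1]{Mae26}. His bounds are explicit in genus two and three. For general $g$ he needs $p>K+Cw$, where $K$ and $C$ are unspecified constants depending on $g$ and $N$, and he asks for a numerical threshold \cite[\S7]{Mae26}. The last theorem shows that $p>w+1$ is enough in every genus, with a bound for the relative distance that does not depend on $g$ (Corollary \ref{cor:codes}).

\begin{introrem}
We do not treat $p=2$. For $p\leq g(g+1)/2$ we prove that the bound $(p^2-1)/2$ is optimal for sections over $H_g$, but we do not know whether it is optimal for modular forms.
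\end{introrem}

\subsubsection*{Notation}
Throughout, $p$ is an odd prime and $k=\overline{\bF}_p$. Levels are integers $\geq3$ prime to $p$, and we fix a compatible system of primitive roots of unity in $k$. Let $X_{g,N}$ be the smooth connected moduli scheme over $k$ of principally polarized abelian varieties of dimension $g$ with symplectic level $N$ structure. Write $\bE$ for the Hodge bundle and $\omega=\det\bE$. For $g\geq2$, a Siegel modular form of weight $w$ is a section of $\omega^w$ over $X_{g,N}$. Weights are always nonnegative.

Let $\cV=\bE^\vee$ be the bundle with fibers $H^1(A,\cO_A)$, and let $\Phi:\cV^{(p)}\to\cV$ be the Hasse--Witt map. Then $\Ha=\det\Phi$ has weight $p-1$. The $a$-number of a point is the corank of $\Phi$, and the $p$-rank is the stable rank of the associated $p$-linear operator. We denote by $H_{g,N}$ the zero scheme of $\Ha$ and by $S_{g,N}$ the reduced supersingular locus. We drop $N$, and sometimes $g$, from the notation. Finally, $E$ is a fixed supersingular elliptic curve and $E_0$ a fixed ordinary one.

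\section{Hecke translates of loci of products}

In this section we show that a bound for a proportion of supersingular components, or of superspecial points, can be checked on sufficiently general Hecke translates of a locus of products.

\subsection{Central leaves and supersingular components}\label{sec:facts}
Let $g\geq2$ and $G=\mathrm{GSp}_{2g}(\bA_f^p)$, and let $K\subset G$ be the principal congruence subgroup of level $N$. Let $\sX$ be the Siegel moduli scheme of level $K$ over $k$. Then $X=X_{g,N}$ is one of its connected components. Each $\gamma\in K\backslash G/K$ defines a Hecke correspondence
\[
\sX\xleftarrow{\ q_1\ }\sX_\gamma\xrightarrow{\ q_2\ }\sX .
\]
The maps $q_1,q_2$ are finite \'etale of the same degree, and they extend to finite maps of minimal compactifications compatible with $\omega$. For a point $y$ of the scheme $\sX$, not necessarily closed, let $\deg y$ be the degree with respect to $\omega$ of its closure in the minimal compactification. This is a positive integer.

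For $0\leq i\leq g$, let $\cC_i\subset\sX$ be the locus of $p$-rank $i$ and $a$-number $g-i$. A superspecial $p$-divisible group has a unique principal polarization up to isomorphism \cite[Proposition 6.1]{LO98}, so $\cC_i$ is the central leaf of $E_0^i\times E^{g-i}$. In particular $\Sigma=\cC_0$ is the finite set of superspecial points. Let $\Pi$ be the finite set of generic points of the supersingular locus of $\sX$. We use the following known results.

\begin{enumerate}
\item[(F1)] The locus of $p$-rank $\leq i$ has pure codimension $g-i$ \cite{NO80}.
\item[(F2)] The Hecke orbit of a closed point of $\cC_i$ is Zariski dense in $\cC_i$ \cite[Theorem I]{DvH22}. In particular $\Sigma$ is a single orbit.
\item[(F3)] For $i\geq1$ the variety $\cC_i\cap X$ is irreducible, and its $p$-adic monodromy group is the whole automorphism group of the polarized $p$-divisible group \cite[Theorems 4.1 and 5.6]{CO11}.
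\item[(F4)] The points of $\Pi$ have $a$-number $1$ \cite[Theorem 4.9]{LO98}. They form a single Hecke orbit and all have the same degree.
\end{enumerate}

We recall why the last sentence holds. By \cite[Theorem 6.30]{RZ96}, the supersingular locus of $\sX$ is $I(\bQ)\backslash\mathcal M\times G/K$. Here $\mathcal M$ is the reduced Rapoport--Zink space and $I$ is an inner form of $\mathrm{GSp}_{2g}$ which is compact modulo center at infinity. The group $I(\bQ_p)$ acts transitively on the components of $\mathcal M$, with compact open stabilizers \cite{LO98,Vie08}. As $I(\bQ)$ is dense in $I(\bQ_p)$, the set $\Pi$ is one orbit. The stabilizer in $I(\bQ)$ of a component of $\mathcal M\times G/K$ is finite, hence trivial because $N\geq3$. So every supersingular component is a birational image of one fixed component of $\mathcal M$, compatibly with $\omega$.

\subsection{The Hecke random walk}
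For $y\in\sX$, choose a geometric point $\bar y$ over $y$. Let $P_\gamma(y,\cdot)$ be the image under $q_2$ of the uniform probability measure on $q_1^{-1}(\bar y)$. This is a Markov kernel on the countable set of points of $\sX$. If $B\subset\sX$ is closed, then the function $y\mapsto P_\gamma(y,B)$ is, \'etale locally, an average of indicator functions of closed sets. Hence it is constructible and does not decrease under specialization. We also have
\begin{equation}\label{eq:rev}
\deg(y)\,P_\gamma(y,y')=\deg(y')\,P_{\gamma^{-1}}(y',y),
\end{equation}
since both sides equal $(\deg q_1)^{-1}\sum_z\deg z$, where $z$ runs over the points of $\sX_\gamma$ with $q_1(z)=y$ and $q_2(z)=y'$.

Choose numbers $c_\gamma>0$, for $\gamma\in K\backslash G/K$, with $\sum c_\gamma=1$ and $c_\gamma=c_{\gamma^{-1}}$. Put $P=\sum c_\gamma P_\gamma$. Each power $P^n$ is again a convex combination of the $P_\gamma$. The communicating classes of $P$ are the Hecke orbits, and by \eqref{eq:rev} the function $\deg$ is an invariant measure on each of them.

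The next lemma strengthens (F2). Its proof is a variant of Furstenberg's argument that a stationary measure does not charge proper subspaces \cite{Fur63}.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item[(i)] Let $\Omega$ be $\Sigma$ or $\Pi$, and let $y\in\Omega$. Then $P^n(y,\cdot)$ tends to the uniform probability measure on $\Omega$.
\item[(ii)] Let $x$ be a closed point of $\cC=\cC_i$, and let $Z\subset\cC$ be closed and nowhere dense. Then
\[
\lim_{n\to\infty}\frac1n\sum_{l<n}P^l(x,Z)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), (F4) and \eqref{eq:rev}, the restriction of $P$ to $\Omega$ is a symmetric stochastic matrix with positive entries. This gives (i).

For (ii), give $\cC$ the constructible topology. It is then a countable compact metrizable space, on which constructible functions are continuous. So $P$ preserves continuous functions. Let $\mu$ be a weak limit point of the measures $\frac1n\sum_{l<n}P^l(x,\cdot)$. It is a $P$-invariant probability measure, and it suffices to prove $\mu(Z)=0$.

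Let $y$ be an atom of $\mu$. The restriction of $P$ to the orbit of $y$ is an irreducible Markov chain with an invariant probability measure. It is therefore recurrent, and its invariant measure is unique up to a scalar. Thus $\deg$ is summable on the orbit, so the orbit is finite. The union of the closures in $\cC$ of its points is closed and Hecke stable, hence equals $\cC$ by (F2). All these closures have the same dimension, so the closure of $y$ has dimension $\dim\cC$. Hence $y\notin Z$. As $\cC$ is countable, $\mu(Z)=0$.
\end{proof}

\subsection{Averaging over translates}
Fix positive integers $g_1,\dots,g_r$ and a principally polarized abelian variety $C$ with level structure, of dimension $g-\sum g_i\geq0$. For a level $M$ divisible by $N$, put $Y_M=\prod_i X_{g_i,M}$. Let
\[
j:Y_N\longrightarrow\sX,\qquad (A_1,\dots,A_r)\longmapsto A_1\times\dots\times A_r\times C.
\]
For each $\gamma$, the pullback of the cover $q_1$ to $Y_M$ splits when $M$ is sufficiently divisible. Composing its sections with $q_2$ gives $\deg q_1$ morphisms $j':Y_M\to\sX$. We call them \emph{translates} of $j$. If $y'\in Y_M$ lies over $y\in Y_N$, then
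\begin{equation}\label{eq:translates}
P_\gamma(j(y),\cdot)\ \text{ is the average over these }j'\text{ of the Dirac measures at }j'(y').
\end{equation}
The family of abelian varieties defined by a translate is isogenous to the product family by an isogeny of degree prime to $p$. This identifies their de Rham cohomology, together with the Hodge filtration, Frobenius, the connection and, up to a unit, the pairing. In particular $j'^*\omega$ is the exterior product of the Hodge line bundles of the factors.

\begin{prop}\label{prop:average}
Let $\Omega$ be $\Sigma$ or $\Pi$. Let $\Omega_0$ be a subset of $\Omega\cap X$, with closure $\overline{\Omega}_0$. Let $Z\subset\cC_i$ be closed and nowhere dense, and let $\epsilon\geq0$. For every $M$, suppose given a closed point $y_M\in Y_M$ and a finitely supported probability measure $\sigma_M$ on $Y_M$, whose images in $Y_N$ are $y_N$ and $\sigma_N$. Assume that
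\begin{enumerate}
\item[(a)] $j(y_N)\in\cC_i$, and $j_*\sigma_N$ is supported in the closure of $\Omega$;
\item[(b)] $j'_*\sigma_M(\overline{\Omega}_0)\leq\epsilon$ for every translate $j'$ with image in $X$ such that $j'(y_M)\notin Z$.
\end{enumerate}
Then $|\Omega_0|\leq\epsilon\,|\Omega\cap X|$.
\end{prop}

\begin{proof}
Since $Y_M$ is connected, the image of a translate is either contained in $X$ or disjoint from it. By (b), every translate satisfies
\[
j'_*\sigma_M(\overline{\Omega}_0)\leq\epsilon\, j'_*\sigma_M(X)+\mathbf 1_Z(j'(y_M)).
\]
Put $\nu=j_*\sigma_N$. Averaging with \eqref{eq:translates} gives, for all $l$,
\begin{equation}\label{eq:avg}
(\nu P^l)(\overline{\Omega}_0)\leq\epsilon\,(\nu P^l)(X)+P^l(j(y_N),Z).
\end{equation}
By (a), we can move each atom of $\nu$ to a point of $\Omega$ which specializes to it. This does not increase the left side of \eqref{eq:avg}. It does not change the right side, because $X$ is open and closed. So we may assume that $\nu$ is supported on $\Omega$. Now average \eqref{eq:avg} over $l<n$ and let $n\to\infty$. Lemma \ref{lem:walk} gives $|\Omega_0|/|\Omega|\leq\epsilon\,|\Omega\cap X|/|\Omega|$.
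\end{proof}

\section{Vanishing on the supersingular locus}

\subsection{The main theorem}
This section proves the following result.

\begin{thm}\label{thm:main}
Let $g\geq2$, and let $s$ be a nonzero section of $\omega^w$ over $H_{g,N}$. Then $s$ vanishes identically on at most a proportion $2w/(p^2-1)$ of the irreducible components of $S_{g,N}$. In particular, a Siegel modular form of weight $w<(p^2-1)/2$ which vanishes on $S_{g,N}$ is divisible by $\Ha$.
\end{thm}

No condition is imposed on $s$ at the boundary. We first describe $H_g$ locally and treat genus two. The induction is carried out in \S\ref{sec:induction}.

\subsection{Local equations for the Hasse divisor}\label{sec:local}
We recall the standard description of the $a$-number strata (compare \cite{EvdG09}). The symplectic bundle $H^1_{\mathrm{dR}}$ has two Lagrangian subbundles: the Hodge bundle $\bE$, and the image $\cN$ of Frobenius. The second is horizontal for the Gauss--Manin connection $\nabla$. Frobenius induces an isomorphism $F:\cV^{(p)}\to\cN$, and $\Phi$ is its composite with $\cN\to H^1_{\mathrm{dR}}/\bE=\cV$.

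Let $x$ be a closed point of $a$-number $a$, and put $\cK_x=\coker\Phi_x$. Then $F$ induces
\begin{equation}\label{eq:kerdual}
\ker\Phi_x\xrightarrow{\ \sim\ }\bE_x\cap\cN_x=\cK_x^\vee .
\end{equation}
Near $x$, choose a Lagrangian subbundle $\cL$ complementary to both $\bE$ and $\cN$. Then $\cN$ is the graph of a symmetric map $q:\bE\to\cL\simeq\bE^\vee$. We have $\Phi=q\circ u$, where the isomorphism $u:\cV^{(p)}\to\bE$ is $F$ followed by projection along $\cL$. After shrinking the neighborhood, there is an orthogonal decomposition
\begin{equation}\label{eq:split}
q=t\oplus q',
\end{equation}
where $q'$ is nondegenerate and $t=(t_{ij})$ is a symmetric $a\times a$ matrix of functions vanishing at $x$. Near $x$, the locus of $a$-number $a$ is $\{t=0\}$, and $\Ha$ is a unit times $\det t$.

\begin{lemma}\label{lem:KS}
Up to sign, the differential $dt:T_xX\to\Sym^2\cK_x$ is the Kodaira--Spencer isomorphism $T_xX\simeq\Sym^2\cV_x$ followed by the projection. In particular the $t_{ij}$, $i\leq j$, are part of a system of local coordinates at $x$.
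\end{lemma}

\begin{proof}
Let $n,n'$ be sections of $\cN$ whose values at $x$ lie in $\bE_x$. Write $n=n_\bE+n_\cL$, and likewise for $n'$. Then $q(n_\bE,n'_\bE)=\langle n_\cL,n'_\bE\rangle$. Both $n_\cL$ and $n'_\cL$ vanish at $x$, so the differential of this function at $x$ is $\langle\nabla n_\cL,n'\rangle$. As $\cN$ is horizontal and Lagrangian, $\langle\nabla n,n'\rangle=0$. So the differential equals $-\langle\nabla n_\bE,n'_\bE\rangle$, which is the Kodaira--Spencer pairing up to sign.
\end{proof}

Thus the locus of $a$-number $a$ is smooth of codimension $a(a+1)/2$, and $dt$ identifies its normal bundle with $\Sym^2\cK$. The open subset $H^\circ\subset H$ of $a$-number $1$ is smooth, and its complement has codimension at least $2$ in $H$. Being a hypersurface, $H$ is therefore reduced and normal. For $g\geq2$ it is irreducible, since $\cC_{g-1}\cap X$ is dense in it by (F1) and irreducible by (F3).

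Let $T\subset X$ be the locus of $a$-number exactly $2$. Along $T$ the divisor $H$ has the equation $t_{11}t_{22}-t_{12}^2=0$. Let $\alpha:\Spec k[[\tau]]\to H$ be an arc centered at $x\in T$ whose generic point has $a$-number $1$. Then $\alpha^*t$ is a symmetric matrix of rank one, so
\begin{equation}\label{eq:arc}
\alpha^*t=\tau^r\bigl(\xi^2+O(\tau)\bigr),\qquad r\geq1,\quad 0\neq\xi\in\cK_x .
\end{equation}
We call the line $k\xi$ the \emph{direction} of $\alpha$.

\begin{prop}\label{prop:direction}
Let $g\geq3$. Let $x$ be a point in the Hecke orbit of $E\times B$, where $B$ has $p$-rank $0$ and $a$-number $1$. Let $\alpha$ be an arc centered at $x$ whose generic point has $a$-number $1$ and $p$-rank at most $g-2$. Then the direction of $\alpha$ is the image of $H^1(E,\cO_E)$ in $\cK_x$.
\end{prop}

\begin{proof}
Let $L\subset\alpha^*\cV^{(p)}$ be the kernel of $\alpha^*\Phi$, and let $W\subset\alpha^*\cV$ be the saturation of its image. These are direct summands of ranks $1$ and $g-1$. If $L\not\subset W^{(p)}$, then $\Phi:W^{(p)}\to W$ is generically bijective and the generic $p$-rank is $g-1$. Hence $L\subset W^{(p)}$, and modulo $\tau$ we get
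\begin{equation}\label{eq:incl}
L_0\subset W_0^{(p)}.
\end{equation}
By \eqref{eq:split} and \eqref{eq:arc}, $W_0$ is the inverse image of $k\xi$ in $\cV_x$, and $L_0$ corresponds under \eqref{eq:kerdual} to the annihilator of $\xi$.

The isomorphism \eqref{eq:kerdual} respects the decomposition into the parts coming from $E$ and $B$. Choose generators $v_1$ of $\ker\Phi_E$ and $v_2$ of $\ker\Phi_B$, and let $e_1,e_2$ be the dual basis of $\cK_x$. Then $e_1$ spans the image of $H^1(E,\cO_E)$. Write $\xi=\xi_1e_1+\xi_2e_2$, so that $L_0$ is spanned by $\xi_2v_1-\xi_1v_2$.

Consider the projection $\cV_x^{(p)}\to\cK_x^{(p)}$. Since $\Phi_E=0$, it sends $v_1$ to $c\,e_1^{(p)}$ with $c\neq0$. The Hasse--Witt operator of $B$ is nilpotent with one-dimensional kernel, on a space of dimension $g-1\geq2$. So its kernel lies in its image, and the projection kills $v_2$. Now \eqref{eq:incl} says that
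\[
c\,\xi_2\,e_1^{(p)}\in k\cdot\bigl(\xi_1^p\,e_1^{(p)}+\xi_2^p\,e_2^{(p)}\bigr).
\]
This forces $\xi_2^{p+1}=0$.
\end{proof}

\subsection{The case of genus two}
The components of $S_2$ are projective lines, on each of which $\omega$ has degree $p-1$. Each line contains $p^2+1$ superspecial points, and each superspecial point lies on $p+1$ lines \cite{KO87,Yu06}. With $\lambda=c_1(\omega)$, the cycle classes on a toroidal compactification are \cite{vdG99}
\begin{equation}\label{eq:classes}
[\overline H_2]=(p-1)\lambda,\qquad [S_2]=\tfrac12(p-1)(p^2-1)\lambda^2 .
\end{equation}
The degree counts below are those of \cite{Mae26}; see also the proof of \cite[Theorem 8.10]{CG20}. We repeat them because our sections are only defined on $H_2$.

\begin{prop}\label{prop:two}
Let $s$ be a nonzero section of $\omega^w$ over $H_2$.
\begin{enumerate}
\item[(i)] $s$ vanishes identically on at most a proportion $2w/(p^2-1)$ of the components of $S_2$.
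\item[(ii)] If $w\leq p+1$, then $s$ is nonzero on at least a proportion $\delta(p,w)$ of the superspecial points.
\item[(iii)] Suppose that $w<(p^2-1)/2$, and that $s$ lies in the $m$-th power of the maximal ideal at every superspecial point. Then $2m<p-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The closure of $H_2$ in the minimal compactification is a projective surface obtained by adding finitely many points. So the divisor of $s$ is an effective cycle of degree $w\deg H_2$. By \eqref{eq:classes} we have $\deg S_2=\frac12(p^2-1)\deg H_2$, and (i) follows.

On a line where $s$ is not identically zero, it has $w(p-1)$ zeros counted with multiplicity. Counting pairs consisting of a line and a superspecial point on it gives (ii). In case (iii) such a line exists by (i). Hence $m(p^2+1)\leq w(p-1)$, which gives $2m<p-1$.
\end{proof}

\subsection{The leading form}\label{sec:leading}
Let $g\geq3$, and let $s$ be a nonzero section of $\omega^w$ over $H=H_g$, with $w<(p^2-1)/2$. The irreducible variety $\cC=\cC_{g-2}\cap X$ is open in $T$. Let $T_0$ be the connected component of $T$ containing it. It is smooth, so $\cC$ is dense in it.

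Let $\cJ$ be the ideal of $T_0$ in the open subscheme of $H$ where the $a$-number is at most $2$. The equation $t_{11}t_{22}=t_{12}^2$ shows that the substitution $t=\xi^2$ gives isomorphisms
\[
\cJ^i/\cJ^{i+1}\simeq\Sym^{2i}\cK^\vee .
\]
As $H$ is integral and $s\neq0$, there is a largest $m\geq0$ such that $s$ is a section of $\cJ^m\otimes\omega^w$. Its image
\[
Q\in H^0\bigl(T_0,\Sym^{2m}\cK^\vee\otimes\omega^w\bigr)
\]
is nonzero. We call it the \emph{leading form} of $s$. For an arc as in \eqref{eq:arc} centered at $x\in T_0$, we have
\begin{equation}\label{eq:leading}
\alpha^*s=\tau^{rm}\bigl(Q_x(\xi)+O(\tau)\bigr).
\end{equation}

\begin{lemma}\label{lem:m}
We have $2m<p-1$.
\end{lemma}

\begin{proof}
Consider the product map $A\mapsto A\times E_0^{g-2}$ on $X_2$. It sends $E\times E_0$ into $\cC_{g-1}$. By (F2) and \eqref{eq:translates}, it has a translate $j':X_{2,M}\to X$ such that $j'^*s$ is nonzero on $H_{2,M}$. This translate maps all superspecial points into $\cC\subset T_0$. So $j'^*s$ lies in the $m$-th power of the maximal ideal at each of them, and Proposition \ref{prop:two}(iii) applies.
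\end{proof}

Let $x$ be a closed point of $\cC$. Call a line in $\cK_x$ \emph{elliptic} if it corresponds to the first factor under some isomorphism of polarized $p$-divisible groups
\[
A_x[p^\infty]\simeq(E\times E\times E_0^{g-2})[p^\infty].
\]
Any orthogonal direct factor of $A_x[p^\infty]$ isomorphic to $E[p^\infty]$ gives such a line.

\begin{prop}\label{prop:generic}
There is a nowhere dense closed subset $Z\subset\cC$ such that, for every closed point $x\in\cC\smallsetminus Z$, the form $Q_x$ is nonzero on each elliptic line in $\cK_x$.
\end{prop}

\begin{proof}
The automorphism group of the polarized group $E^2[p^\infty]$ is the unitary group in two variables over the maximal order of the quaternion division algebra over $\bQ_p$. It acts on $\cK_x$ through the finite unitary group $\mathrm U_2\subset\mathrm{GL}_2(\bF_{p^2})$. It maps onto $\mathrm U_2$, because it contains the unitary group over the Witt vectors of $\bF_{p^2}$. The elliptic lines form the orbit of a coordinate line, so there are $|\mathrm U_2|/(p+1)^2=p^2-p$ of them.

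The bundle $\cK$ on $\cC$ depends only on the $p$-torsion of the slope $1/2$ part of the $p$-divisible group, which becomes constant on the first Igusa cover of $\cC$. This cover is irreducible by (F3). So the elliptic lines are the points of an irreducible closed subvariety $\cC^\natural$ of the bundle of lines in $\cK$, finite over $\cC$.

If $Q$ vanished on $\cC^\natural$, each binary form $Q_x$ would have $p^2-p$ zeros. By Lemma \ref{lem:m} this exceeds its degree, so $Q$ would vanish on $\cC$, and hence on $T_0$. Thus the zero locus of $Q$ is a proper closed subset of $\cC^\natural$. We take for $Z$ its image in $\cC$.
\end{proof}

\subsection{The induction on the genus}\label{sec:induction}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the first assertion by induction on $g$, for all levels at once. The case $g=2$ is Proposition \ref{prop:two}(i). Let $g\geq3$ and $\epsilon=2w/(p^2-1)$. We may assume $\epsilon<1$, so that $m$, $Q$ and $Z$ are defined as in \S\ref{sec:leading}. Let $\Omega_0\subset\Pi\cap X$ be the set of generic points of the components on which $s$ vanishes.

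We apply Proposition \ref{prop:average} to $Y_M=X_{1,M}\times X_{g-1,M}$ and the leaf $\cC_{g-2}$. Choose compatible points $y_M=(e_M,b_M)$, where $e_M$ represents $E$ and $b_M$ represents $E\times E_0^{g-2}$. Let $\sigma_M$ be the uniform measure on the generic points of $\{e_M\}\times S_{g-1,M}$. By the equality of degrees in (F4), $\sigma_M$ maps to $\sigma_N$. Condition (a) is clear.

To check (b), let $j':Y_M\to X$ be a translate with $j'(y_M)\notin Z$. It maps $X_{1,M}\times H_{g-1,M}$ into $H$. Choose a local parameter $z$ on $X_{1,M}$ at $e_M$, trivialize the Hodge bundle of $X_{1,M}$ near $e_M$, and expand
\[
j'^*s=\sum_{i\geq0}s_i\,z^i,\qquad s_i\in H^0(H_{g-1,M},\omega^w).
\]
The irreducible variety $\{e_M\}\times H^\circ_{g-1,M}$ is mapped into $T$ and contains $y_M$, so it is mapped into $T_0$. Let $b$ be a closed point of $H^\circ_{g-1,M}$ and put $x=j'(e_M,b)$. Let $\ell_x\subset\cK_x$ be the image of $H^1(E,\cO_E)$, where $E$ is the first factor. The arc $z\mapsto j'(z,b)$ deforms only this factor. By Lemma \ref{lem:KS}, it has $r=1$ and direction $\ell_x$. So \eqref{eq:leading} gives
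\begin{equation}\label{eq:equiv}
s_m(b)\neq0\quad\Longleftrightarrow\quad Q_x|_{\ell_x}\neq0 .
\end{equation}

For $b=b_M$, the point $x$ lies in $\cC\smallsetminus Z$ and $\ell_x$ is elliptic. Hence $s_m\neq0$. By the induction hypothesis, $s_m$ vanishes identically on at most a proportion $\epsilon$ of the components of $S_{g-1,M}$.

Let $S'$ be any of the other components. By (F4), it has a closed point $b$ of $a$-number $1$ with $s_m(b)\neq0$. We claim that $x=j'(e_M,b)$ does not lie in $\overline\Omega_0$. If it did, (F4) would give an arc $\alpha$ in $\overline\Omega_0$, centered at $x$, with generic $a$-number $1$. This arc is supersingular, so its direction is $\ell_x$ by Proposition \ref{prop:direction}. Since $\alpha^*s=0$, equation \eqref{eq:leading} would give $Q_x|_{\ell_x}=0$, contrary to \eqref{eq:equiv}.

As $\overline\Omega_0$ is closed, it does not contain the image of the generic point of $\{e_M\}\times S'$ either. Hence $j'_*\sigma_M(\overline\Omega_0)\leq\epsilon$, which is (b). Proposition \ref{prop:average} now gives $|\Omega_0|\leq\epsilon\,|\Pi\cap X|$.

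For the second assertion, a form of weight $w<(p^2-1)/2$ vanishing on $S_g$ restricts to zero on $H$ by the first. Since $H$ is the zero scheme of $\Ha$, the form is divisible by $\Ha$.
\end{proof}

\section{\texorpdfstring{An equation of weight $(p^2-1)/2$}{An equation of weight (p\^{}2-1)/2}}

In this section we show that the range of weights in Theorem \ref{thm:main} cannot be enlarged.

\subsection{The second Hasse invariant}
\begin{thm}\label{thm:sharp}
Let $g\geq2$. There is a nonzero section $h$ of $\omega^{(p^2-1)/2}$ over $H_g$ which vanishes on the locus of $p$-rank at most $g-2$, and so on $S_g$. If $p>g(g+1)/2$, then $h$ is the restriction of a Siegel modular form.
\end{thm}

The section $h$ is a version of the second Hasse invariant, which is usually taken in weight $p^2-1$ (see \cite{Pil20} for genus two). On $H^\circ$ there is an exact sequence of vector bundles
\[
0\longrightarrow\ker\Phi\longrightarrow\cV^{(p)}\longrightarrow\cV\longrightarrow\cK\longrightarrow0,
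\]
where $\cK$ is a line bundle and $\ker\Phi\simeq\cK^\vee$ by \eqref{eq:kerdual}. Taking determinants gives $\cK^2\simeq\omega^{p-1}$. The composite $\ker\Phi\to\cV^{(p)}\to\cK^{(p)}$ is therefore a section $h$ of
\[
\cK^{p+1}\simeq\omega^{(p^2-1)/2}.
\]
It vanishes at a point exactly when the kernel of the Hasse--Witt operator lies in its image, that is, when the $p$-rank is at most $g-2$. In particular $h\neq0$. It extends to $H$, because $H$ is normal and $H\smallsetminus H^\circ$ has codimension at least $2$.

The locus of $p$-rank at most $g-2$ has pure codimension $2$ in $X$, while the locus of $a$-number at least $2$ has codimension $3$. So the points of $a$-number $1$ are dense in the former, and $h$ vanishes on all of it. This proves the first assertion of the theorem.

\subsection{Lifting sections from the Hasse divisor}
Let $\pi:\overline X\to X^\star$ be the map from a smooth projective toroidal compactification, with boundary divisor $D$, to the minimal compactification. Let $\overline H$ and $H^\star$ be the zero schemes of $\Ha$ in $\overline X$ and $X^\star$.

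\begin{lemma}\label{lem:normal}
For $g\geq2$, every section of $\omega^w$ over $H$ extends to $H^\star$.
\end{lemma}

\begin{proof}
Let $x$ be a closed point of a boundary stratum of $X^\star$ isomorphic to $X_{g-r}$. We use the description of the boundary in \cite[Chapters IV and V]{FC90}. There is a smooth torus embedding over an abelian scheme $\cB\to X_{g-r}$, with an action of the principal congruence subgroup $\Gamma\subset\mathrm{GL}_r(\bZ)$ of level $N$. The completion of $\overline X$ along $\pi^{-1}(x)$ is the quotient by $\Gamma$ of a completion of this embedding, and
\[
\widehat\cO_{X^\star,x}=\Bigl(\prod_{\beta\geq0}\widehat\cF_{\beta,x}\Bigr)^\Gamma .
\]
Here $\beta$ runs over the positive semi-definite Fourier--Jacobi indices. The sheaf $\cF_\beta$ is the direct image on $X_{g-r}$ of a line bundle on $\cB$ which is pulled back from a relatively ample line bundle on a quotient of $\cB$. So $\cF_\beta$ is locally free, and its formation commutes with base change. The stabilizer of $\beta$ acts on $\cF_\beta$ through automorphisms of the definite part of $\beta$ which are congruent to $1$ modulo $N$, hence trivially. Therefore $\widehat\cO_{X^\star,x}=\prod_{\beta\bmod\Gamma}\widehat\cF_{\beta,x}$.

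The Hasse invariant of a split torus is $1$, so on this chart $\Ha$ is the pullback of the Hasse invariant of $X_{g-r}$. This has two consequences. First, $\overline H$ is normal, because $H_{g-r}$ is normal and the torus embedding is smooth over $X_{g-r}$. Second, the same computation after base change to $H_{g-r}$ gives
\[
(\pi_*\cO_{\overline H})^\wedge_x=\prod_{\beta\bmod\Gamma}\widehat\cF_{\beta,x}/\Ha=\widehat\cO_{H^\star,x}.
\]
Hence $\pi_*\cO_{\overline H}=\cO_{H^\star}$, and $H^\star$ is normal. Its boundary is a union of copies of the $H_{g-r}$ with $r\geq1$, so it has codimension $g\geq2$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $p>g(g+1)/2$ and $v\geq g+2$, then $H^1(X^\star,\omega^v)=0$.
\end{lemma}

\begin{proof}
Let $\cI^r_g\subset\cO_{X_g^\star}$ be the ideal of the union of the strata of toric rank $>r$. Thus $\cI^0_g=\pi_*\cO(-D)$ and $\cI^g_g=\cO_{X_g^\star}$. For $1\leq r\leq g$ there is an exact sequence
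\begin{equation}\label{eq:boundary}
0\longrightarrow\cI_g^{r-1}\longrightarrow\cI_g^r\longrightarrow\bigoplus_\iota\iota_*\cI^0_{g-r}\longrightarrow0,
\end{equation}
where $\iota:X^\star_{g-r}\to X^\star_g$ runs over the finite maps attached to the strata of toric rank $r$. This is the sequence of Liu and Rosso \cite[\S1.6]{LR20}. They state it over the ordinary locus and with Igusa level structure. Their proof sorts the Fourier--Jacobi indices in a completed stalk by corank, and without Igusa structure it applies at every point of $X^\star_g$.

Lan and Suh prove that $H^i(\overline X_n,\omega^v(-D))=0$ for $i>0$, $v\geq n+2$ and $p>n(n+1)/2$ \cite{LS11}. By the Leray spectral sequence, $H^1(X_n^\star,\cI_n^0\otimes\omega^v)=0$ for $1\leq n\leq g$. The same is trivially true for $n=0$. The lemma follows from \eqref{eq:boundary} by induction on $r$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sharp}]
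Put $w=(p^2-1)/2$ and $v=w-(p-1)=(p-1)^2/2$. The hypothesis on $p$ gives $p\geq2g$, so $v\geq g+2$. By Lemma \ref{lem:normal}, $h$ extends to $H^\star$. By Lemma \ref{lem:vanish}, the sequence
\[
0\longrightarrow\omega^v\xrightarrow{\ \Ha\ }\omega^w\longrightarrow\omega^w|_{H^\star}\longrightarrow0
\]
on $X^\star$ stays exact on global sections. So $h$ lifts to a Siegel modular form.
\end{proof}

\begin{rem}
Every closed Newton stratum contains $S_g$. So for $p>g(g+1)/2$, Theorems \ref{thm:main} and \ref{thm:sharp} apply to each closed Newton stratum of $p$-rank at most $g-2$: the least weight of a form vanishing on it and not divisible by $\Ha$ is $(p^2-1)/2$.
\end{rem}

\section{Zeros at superspecial points}

We now apply the averaging argument to the set $\Sigma$, and deduce the application to codes.

\subsection{A bound independent of the genus}
\begin{thm}\label{thm:ssp}
Let $g\geq2$ and $w\leq p+1$. Let $f$ be a Siegel modular form of weight $w$ on $X=X_{g,N}$ which is nonzero at some superspecial point. Then $f$ is nonzero on at least a proportion $\delta(p,w)$ of the superspecial points of $X$.
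\end{thm}

\begin{proof}
Deforming one factor of $E^g$ shows that the closure of $\cC_1$ contains a superspecial point. This closure is Hecke stable, so it contains $\Sigma$ by (F2). Hence $f$ is not identically zero on $\cC_1\cap X$. By (F3), its zero locus $Z$ in $\cC_1\cap X$ is nowhere dense.

We apply Proposition \ref{prop:average} with $Y_M=X_{2,M}$, $C=E^{g-2}$, $\Omega=\Sigma$ and the leaf $\cC_1$. Let $\Omega_0$ be the set of superspecial zeros of $f$. Let $y_M$ represent $E_0\times E$, and let $\sigma_M$ be the uniform measure on the superspecial points of $X_{2,M}$. Condition (a) is clear. If $j':X_{2,M}\to X$ is a translate with $j'(y_M)\notin Z$, then $j'^*f$ is nonzero on $H_{2,M}$. So Proposition \ref{prop:two}(ii) gives (b) with $\epsilon=1-\delta(p,w)$.
\end{proof}

\subsection{Codes from Siegel modular varieties}
We recall the setting of \cite{Mae26}. Let $p\geq5$, and let $\ell\nmid pN$ be an odd prime. The code $C_{g,r,w}$ is obtained by evaluating the forms of weight $w$ and level $\Gamma(N)\cap\Gamma_0(\ell^r)$ at all superspecial points. It is defined over a finite field independent of $r$, which can be taken to be $\bF_{p^2}$ if $N=3$. A family of codes is \emph{asymptotically good} if the lengths tend to infinity while the rates and the relative minimum distances have positive lower limits.

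\begin{cor}\label{cor:codes}
Let $g\geq2$ and $w\leq p+1$. Every nonzero code $C_{g,r,w}$ has relative minimum distance at least $\delta(p,w)>0$. If $w\geq g+1$ and $p>w+1$, the family $(C_{g,r,w})_{r\geq1}$ is asymptotically good.
\end{cor}

\begin{proof}
The proportion of superspecial zeros of a form is unchanged by pullback to the finite \'etale cover $X_{g,N\ell^r}$. So the first assertion follows from Theorem \ref{thm:ssp}.

The bound for the rate is Maeda's. For $w<p-1$ evaluation is injective \cite[Theorem 1.2]{Mae26}. Hence $\dim C_{g,r,w}$ is at least the dimension of the corresponding space of forms in characteristic zero. For $w\geq g+1$, the ratio of this dimension to the number of superspecial points has positive lower limit as $r\to\infty$ \cite[\S5]{Mae26}.
\end{proof}

\end{document}
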